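\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu-nota}[thm]{Assumption--Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\fie}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{Canonical maps of odd degree and cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a minimal complex surface of general type with $p_g\ge 4$ and smooth general canonical curve, whose canonical map has odd degree $d$ onto a surface $\Sigma$ ruled by lines. A theorem of Mendes Lopes, Pardini and Pignatelli states, among other things, that:
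\begin{itemize}
\item[--] $\Sigma$ is a cone over a rational normal curve;
\item[--] $p_g\le d+2$, with strict inequality unless $d\in\{3,9,11\}$;
\item[--] $p_g\le 5$ if $d=5$.
\end{itemize}
We give a short proof of the whole theorem. One intersection number, computed on a canonical curve, reduces it to four numerical cases. All four are ruled out by the antisymmetry of the cup product on $H^1$ of a line bundle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a minimal surface of general type whose canonical map $\fie$ is generically finite of degree $d$ onto a surface $\Sigma$. The work of Beauville \cite{beauville} and Xiao \cite{xiao} shows that $d\le 8$ once $p_g$ is large. For odd $d>1$ one would like to know whether $p_g$ can be large at all (see \cite[\S 5]{survey}). Suppose that $p_g\ge 4$, that the general canonical curve is smooth and that $\Sigma$ is ruled by lines. Then the surfaces with $d=3$ are described in \cite{triple}, and Mendes Lopes, Pardini and Pignatelli \cite{odd} have proved a structure theorem for every odd $d$, recalled below as Theorem \ref{thm: main}.

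Most of the proof in \cite{odd} is devoted to isolating four numerical cases, with $d=5$ or $7$, and to showing that they do not occur. It studies Weierstra\ss\ gaps and theta characteristics on the members of the pencil $|C|$ that comes from the ruling of $\Sigma$, using the invariance of parity \cite{mumford,harris}. The hardest case also requires a proof that $S$ is regular, an auxiliary double cover, and an infinitesimal parity theorem established in a separate paper \cite{parity}.

Here we prove the same theorem by means of two observations.
\begin{itemize}
\item Restricting $|C|$ to a smooth canonical curve gives $d\le K_SC<d+C^2$. The description of $\Sigma$, the bound $p_g\le d+2$ and the list of four cases follow directly from this computation.
\item In each of the four cases there is an $m$ such that the pencil acts from $H^1((m-1)C)$ to $H^1(mC)$ in the way linear forms act on binary forms. This makes the cup product on $H^1(mC)$ symmetric. As it is also antisymmetric, it is zero, and Serre duality leads to a contradiction.
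\end{itemize}
The first observation replaces the study of decompositions of canonical divisors in \cite[\S 5]{odd}. The second replaces both parity theorems, the singular models of $S$ and the double cover. The irregularity of $S$ cancels from the dimension counts, so it never has to be determined.

Several ingredients come from earlier work. Playing an odd degree against the adjunction formula is the starting point of \cite[\S 4]{odd}; for base point free canonical systems it appears already in \cite[\S 3]{GP}. The four cases are those of \cite{odd}, and the proof of Lemma \ref{lem: injective} reuses, in a different form, remarks on gaps and on connectedness from \cite[\S\S 6, 7.2]{odd}. The antisymmetry of Serre duality on $H^1(L)$ when $2L=K_S$ is well known (see for instance \cite[\S 3]{EPW}), and antisymmetric matrices also underlie \cite{parity}. What we add is to combine antisymmetry with Kronecker's normal form for pencils of matrices, which gives a vanishing instead of a congruence modulo $2$.

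\subsection{Notation and conventions}
The ground field is $\C$. For a smooth projective surface $S$ we write $K=K_S$, $p_g=h^0(K)$ and $q=h^1(\OO_S)$. A \emph{curve} $Y$ on $S$ is a nonzero effective divisor, possibly reducible or nonreduced; its dualizing sheaf is $\omega_Y=\OO_Y(K+Y)$. It is \emph{$2$-connected} if $Y_1Y_2\ge 2$ whenever $Y$ is the sum of two curves $Y_1$, $Y_2$. For a divisor $L$ we abbreviate $H^i(\OO_S(L))$ to $H^i(L)$ and $H^i(\OO_Y(L))$ to $H^i(Y,L)$. Intersections of subschemes are scheme-theoretic.

A surface $\Sigma\subset\pp^n$ is \emph{ruled by lines} if there are a $\pp^1$-bundle $P\to B$ over a smooth projective curve and a birational morphism $P\to\Sigma$ that maps the fibres isomorphically onto lines.

\section{Preliminaries}

In this section $S$ is any smooth projective surface.

\subsection{Standard results}
Besides Riemann--Roch, duality, adjunction and the index theorem, we use the following facts.

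\begin{thm}\label{thm: standard}\
\begin{enumerate}
\item \textup{(Bogomolov--Miyaoka--Yau, \cite[Ch.~VII]{BHPV})} If $S$ is minimal of general type, then $K^2\le 9\chi(\OO_S)$.
\item \textup{(Ramanujam, \cite{ramanujam})} If $Y$ is a nef curve with $Y^2>0$, then $H^1(-Y)=0$; hence $h^0(\OO_Y)=1$.
\item \textup{(\cite[Theorem 3.3]{CFHR})} If $Y$ is a $2$-connected curve not isomorphic to $\pp^1$, then $\omega_Y$ is generated by global sections.
\end{enumerate}
\end{thm}

\subsection{Residues on Gorenstein curves}
We need the residue theorem in its classical Cayley--Bacharach form.

\begin{lem}\label{lem: residue}
Let $Y,Y'$ be curves without common components, let $\Delta=Y\cap Y'$ and let $\sigma\in H^0(Y,K+Y+Y')$. Then the subscheme of $\Delta$ defined by $\sigma$ does not have length $YY'-1$. In particular, if $YY'=1$ then $\sigma$ vanishes at the point $\Delta$.
\end{lem}

\begin{proof}
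Consider the adjunction sequence
\[
0\to\omega_Y\to\OO_Y(K+Y+Y')\to\omega_\Delta\to 0 .
\]
By duality, the coboundary $H^0(\omega_\Delta)\to H^1(\omega_Y)$ is the transpose of the restriction $H^0(\OO_Y)\to H^0(\OO_\Delta)$. So $\sigma|_\Delta$, regarded as a linear form on $H^0(\OO_\Delta)$, vanishes on the constants. If its zero scheme had length $YY'-1$, then $\sigma|_\Delta$ would generate a submodule of length one. It would thus be nonzero and annihilated by a maximal ideal $\mathfrak m$ of $H^0(\OO_\Delta)$. But then the linear form vanishes on $\C\oplus\mathfrak m=H^0(\OO_\Delta)$, a contradiction.
\end{proof}

\subsection{Pencils and cup products}

\begin{lem}\label{lem: cup}
Let $L$ and $C$ be divisors and let $V\subseteq H^0(C)$ be a subspace of dimension $2$. Suppose that:
\begin{itemize}
\item[(a)] $h^1(L)=h^1(L-C)+1$;
\item[(b)] multiplication by any nonzero $x\in V$ is an injective map $H^1(L-C)\to H^1(L)$.
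\end{itemize}
Then multiplication by any $t\in H^0(K-2L)$ is the zero map $H^1(L)\to H^1(K-L)$.
\end{lem}

\begin{proof}
Put $U=H^1(L-C)$, $W=H^1(L)$ and $k=\dim U$. We can identify $V\otimes U\to W$ with the multiplication of binary forms $V\otimes\Sym^{k-1}V\to\Sym^kV$. This is a case of Kronecker's normal form \cite[Ch.~XII]{gantmacher}, and it can be seen as follows. On the projective line of one-dimensional subspaces of $V$, (a) and (b) give an exact sequence
\[
0\to U\otimes\OO_{\pp^1}(-1)\to W\otimes\OO_{\pp^1}\to\OO_{\pp^1}(k)\to 0 .
\]
Taking cohomology we get $W\cong H^0(\OO_{\pp^1}(k))$, so this is the evaluation sequence of $\OO_{\pp^1}(k)$. Hence, up to isomorphisms of $U$ and $W$, only one map $V\otimes U\to W$ has properties (a) and (b). The multiplication of binary forms has them.

Let $x_0,x_1$ be a basis of $V$. The monomials give bases $u_1,\dots,u_k$ of $U$ and $e_0,\dots,e_k$ of $W$ with $x_0u_i=e_{i-1}$ and $x_1u_i=e_i$. For $1\le i,j\le k$ we have in $H^2(2L)$
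\[
e_{i-1}\cup e_j=x_0x_1\,(u_i\cup u_j)=e_i\cup e_{j-1}.
\]
So $e_i\cup e_j$ depends only on $i+j$, and the cup product $W\times W\to H^2(2L)$ is symmetric. It is also antisymmetric, being induced by the wedge product of $(0,1)$-forms with values in a line bundle. Therefore it is zero.

Now for all $e,e'\in W$ we have $(te)\cup e'=t\,(e\cup e')=0$ in $H^2(K)$, and so $te=0$ by Serre duality.
\end{proof}

\section{Statement of the result}

The following is \cite[Theorem 3.1]{odd}.

\begin{thm}[Mendes Lopes, Pardini, Pignatelli]\label{thm: main}
Let $S$ be a minimal surface of general type with $p_g\ge 4$, whose canonical map $\fie$ is generically finite of degree $d$ onto $\Sigma\subset\pp^{p_g-1}$. Suppose that:
\begin{itemize}
\item[(a)] a general member of $|K|$ is smooth;
\item[(b)] $d$ is odd;
\item[(c)] $\Sigma$ is ruled by lines.
\end{itemize}
Then the following hold.
\begin{enumerate}
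\item $\Sigma$ is the cone over a rational normal curve of degree $p_g-2$, and $p_g\le d+2$.
\item The strict transforms of the lines of $\Sigma$ move in a linear pencil $|C|$ with $C^2>0$, whose general member is non-hyperelliptic of genus at least $\frac{d+3}2$.
\item The curves of $|C|$ are separated by $\fie$: the strict transform of a general line is a single irreducible member of $|C|$.
\item If $p_g=d+2$, then $d\in\{3,9,11\}$, $C^2=1$, $K=dC$, and $|K|$ has no base points.
\item If $d=5$, then $p_g\le 5$, and equality implies $C^2=1$ and $KC=5$.
\end{enumerate}
\end{thm}

These hypotheses are in force from now on. In \S\ref{sec: general} we prove (i)--(iii) and reduce (iv) and (v) to the exclusion of four cases. In \S\ref{sec: mC} we check that Lemma \ref{lem: cup} applies in each of them, and in \S\ref{sec: end} we derive the contradictions.

\section{General properties}\label{sec: general}

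\subsection{The pencil and the canonical system}
Set $r=p_g-2\ge 2$. Let $D$ be a general canonical curve, with equation $w\in H^0(K)$. It is smooth, and it is connected by Theorem \ref{thm: standard}, (ii). So $D$ is irreducible and $|K|$ has no fixed part.

Let $P\to B$ be the $\pp^1$-bundle that gives the ruling of $\Sigma$, and let $\OO_P(1)$ be the pull-back of $\OO_\Sigma(1)$. The map $\fie$ lifts to a rational map $S\dashrightarrow P$ of degree $d$, defined outside a finite set, under which $\OO_P(1)$ pulls back to $K$. The resulting map
\begin{equation}\label{eq: pullback}
H^0(P,\OO_P(1))\longrightarrow H^0(K)
\end{equation}
is injective because $S$ dominates $P$, and surjective because $\fie$ factors through $P$. Let $\psi\colon S\dashrightarrow B$ be the composite map. A general member of $|\OO_P(1)|$ is a section of $P\to B$, so $\psi|_D\colon D\to B$ has degree $d$.

If $B$ were irrational, $\psi$ would be a morphism, and a fibre $G$ would have $G^2=0$ and $KG=DG=d$. This is impossible since $G^2+KG$ is even. Hence $B=\pp^1$, and $\psi$ is given by a pencil without fixed part
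\[
V=\langle x_0,x_1\rangle\subseteq H^0(C).
\]
In particular $C$ is nef. We write $V_j\subseteq H^0(jC)$ for the space of forms of degree $j$ in $x_0,x_1$, which has dimension $j+1$. We denote by $\Gamma$ the base scheme $\{x_0=x_1=0\}$, which has length $C^2$, and by $b$ the length of $\Gamma\cap D$.

\begin{prop}\label{prop: cone}
With this notation:
\begin{enumerate}
\item $KC=d+b$ and $0\le b<C^2$;
\item $K=rC+Z$ for a divisor $Z\ge 0$, and if $\zeta$ is an equation of $Z$ then $H^0(K)=\zeta V_r\oplus\C w$;
\item $\Sigma$ is the cone over a rational normal curve of degree $r$.
\end{enumerate}
\end{prop}

\begin{proof}
On the smooth curve $D$ the pencil $V$ has fixed divisor $\Gamma\cap D$ and moving part of degree $d$. So $KC=d+b$, and clearly $b\le C^2$. Since $KC+C^2$ is even and $d$ is odd, $b\ne C^2$. This proves (i). In particular $w$ does not vanish on the whole scheme $\Gamma$.

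The direct image of $\OO_P(1)$ on $B$ is $\OO_{\pp^1}(a)\oplus\OO_{\pp^1}(a')$ with $a\ge a'\ge 0$. By \eqref{eq: pullback} we get $H^0(K)=\zeta V_a\oplus\zeta'V_{a'}$, with nonzero $\zeta\in H^0(K-aC)$ and $\zeta'\in H^0(K-a'C)$. If $a'>0$, all sections of $K$ vanish on $\Gamma$, which we have just excluded. So $a'=0$ and $a=r$, and (ii) and (iii) follow.
\end{proof}

\begin{lem}\label{lem: sections}
We have $H^0(\II_\Gamma(K))=\zeta V_r$. For $0\le j<r$ we have
\[
H^0(jC)=V_j,\qquad H^0(jC+Z)=\zeta V_j .
\]
\end{lem}

\begin{proof}
The first claim holds because $\zeta V_r$ vanishes on $\Gamma$ and $w$ does not. Let $s\in H^0(jC+Z)$. For $i=0,1$ the section $sx_i^{r-j}$ of $K$ vanishes on $\Gamma$, so it equals $\zeta f_i$ with $f_i\in V_r$. Then $f_0x_1^{r-j}=f_1x_0^{r-j}$ as binary forms, so $x_0^{r-j}$ divides $f_0$ and $s\in\zeta V_j$. Thus both inclusions $\zeta V_j\subseteq\zeta H^0(jC)\subseteq H^0(jC+Z)$ are equalities.
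\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}, (i)--(iii)]
By Proposition \ref{prop: cone} we have $rC^2+ZC=KC\le d+C^2-1$, that is,
\begin{equation}\label{eq: basic}
(r-1)C^2+ZC\le d-1 .
\end{equation}
Since $C^2>0$ and $ZC\ge0$, this gives $r\le d$ and completes the proof of (i).

Resolve the base points of $V$, and let $\tilde S\to B'\to\pp^1$ be the Stein factorization of the resulting morphism, where $B'\to\pp^1$ has degree $\delta$. As $\Gamma\neq\emptyset$, some exceptional curve dominates $B'$. So $B'$ is rational and $h^0(C)\ge\delta+1$. But $H^0(C)=V$ by Lemma \ref{lem: sections}. Hence $|C|$ is a pencil and $\delta=1$, which proves (iii).

A general fibre $F$ of $\tilde S\to\pp^1$ is the normalization of a general member of $|C|$. Since $K_{\tilde S}|_F=K_F$, the map of degree $d$ from $F$ to a line induced by $\fie$ is given by a subsystem of $|K_F|$. As $d$ is odd, $F$ is not hyperelliptic and $2g(F)-2\ge d+1$. This proves (ii).
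\end{proof}

\subsection{The numerical cases}

\begin{prop}\label{prop: cases}
Statements (iv) and (v) of Theorem \ref{thm: main} hold unless $S$ is in one of the following cases:
\[
\begin{array}{c|ccccl}
 & d & p_g & C^2 & KC & \\ \hline
\mathrm{(I)}   & 5 & 7 & 1 & 5 & \quad K=5C\\
\mathrm{(II)}  & 7 & 9 & 1 & 7 & \quad K=7C\\
\mathrm{(III)} & 5 & 5 & 2 & 6 & \quad K=3C\\
\mathrm{(IV)}  & 5 & 6 & 1 & 5 & \quad K=4C+Z,\ ZC=1.
\end{array}
\]
\end{prop}

\begin{proof}
If $C^2=1$, then $b=0$ and $KC=d$. If $ZC=0$, then $Z^2=KZ\ge0$, so $Z=0$ by the index theorem.

Let $r=d$. Then \eqref{eq: basic} forces $C^2=1$ and $ZC=0$. So $K=dC$, and the base locus of $|K|$ is $\Gamma\cap D=\emptyset$. Theorem \ref{thm: standard}, (i) gives $d^2\le 9(d+3)$, hence $3\le d\le 11$. Thus (iv) can fail only in cases (I) and (II).

Let $d=5$ and $r\in\{3,4\}$. By \eqref{eq: basic}, either $C^2=1$, or $r=3$, $C^2=2$ and $ZC=0$. The second possibility is case (III). The first is case (IV) if $r=4$, and it is the one allowed by (v) if $r=3$.
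\end{proof}

\section{The cohomology of the divisors \texorpdfstring{$mC$}{mC}}\label{sec: mC}

\begin{assu-nota}
In this section and the next, $S$ is in one of the cases of Proposition \ref{prop: cases}, and $m=\lfloor r/2\rfloor$. Thus $m=2,3,1,2$ in cases \textup{(I), (II), (III), (IV)} respectively.
\end{assu-nota}

We verify the two hypotheses of Lemma \ref{lem: cup} for $L=mC$.

\begin{lem}\label{lem: dimensions}
The pair $\bigl(h^1((m-1)C),\,h^1(mC)\bigr)$ equals $(q+1,q+2)$ in cases \textup{(I)} and \textup{(IV)}, $(q+4,q+5)$ in case \textup{(II)}, and $(q,q+1)$ in case \textup{(III)}.
\end{lem}

\begin{proof}
For $0<j<r$, Lemma \ref{lem: sections} gives $h^0(jC)=j+1$ and $h^2(jC)=h^0((r-j)C+Z)=r-j+1$. Since $\chi(\OO_S)=r+3-q$, Riemann--Roch gives
\[
h^1(jC)=q-1+\tfrac12\,j\,(KC-jC^2).
\]
The stated values follow from this formula and from $h^1(\OO_S)=q$.
\end{proof}

\begin{lem}\label{lem: injective}
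Multiplication by any nonzero $x\in V$ is an injective map $H^1((m-1)C)\to H^1(mC)$.
\end{lem}

\begin{proof}
Choose the basis of $V$ so that $x=x_0$, and let $C_0$ be the curve $\{x_0=0\}$. We must show that $H^0(mC)\to H^0(C_0,mC)$ is onto. We claim that for $1\le j\le m$ every $s\in H^0(C_0,jC)$ vanishes on $\Gamma$, and is therefore divisible by $x_1$. Since $h^0(\OO_{C_0})=1$ by Theorem \ref{thm: standard}, (ii), the claim implies that $H^0(C_0,mC)$ is spanned by $x_1^m$, which is what we need.

To prove the claim we apply Lemma \ref{lem: residue}, with $Y=C_0$ and $\Delta=\Gamma$, to sections $\sigma\in H^0(C_0,K+2C)$.

Suppose that $C^2=1$. Then $\Gamma$ is a reduced point $p$, and $w(p)\ne0$ because $b=0$. Take $\sigma=s^2w$ if $j=1$, $\sigma=sw$ if $j=2$, and $\sigma=s^3$ if $j=3$ (which happens only for $K=7C$). Lemma \ref{lem: residue} gives $\sigma(p)=0$, hence $s(p)=0$.

There remains case (III), where $j=1$, $\Gamma$ has length $2$ and $b=1$. Here $C_0$ is $2$-connected. Indeed, let $C_0=Y_1+Y_2$ with, say, $CY_1\in\{0,1\}$. The number $Y_1Y_2=CY_1-Y_1^2$ is positive by the index theorem, and it is even because $Y_1^2\equiv KY_1=3CY_1 \pmod 2$. As $C_0$ has arithmetic genus $5$, Theorem \ref{thm: standard}, (iii) provides $u\in H^0(C_0,K+C)$ with no zero on $\Gamma$.

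Let $\ell$ be the length of the subscheme of $\Gamma$ defined by $s$. If $\ell=0$ take $\sigma=s^2w$, and if $\ell=1$ take $\sigma=su$. Either way $\sigma$ defines a subscheme of $\Gamma$ of length $1$, against Lemma \ref{lem: residue}. So $\ell=2$, as claimed.
\end{proof}

Lemma \ref{lem: cup} now gives:

\begin{cor}\label{cor: zero}
Every section of $K-2mC$ annihilates $H^1(mC)$.
\end{cor}

\section{Proof of Theorem \ref{thm: main}, (iv) and (v)}\label{sec: end}

By Proposition \ref{prop: cases}, the next two propositions complete the proof.

\subsection{Exclusion of the cases with \texorpdfstring{$Z=0$}{Z=0}}

\begin{prop}
Cases \textup{(I), (II)} and \textup{(III)} are impossible.
\end{prop}

\begin{proof}
In these cases $K=(2m+1)C$, so $x_0$ and $x_1$ annihilate $H^1(mC)$ by Corollary \ref{cor: zero}. Consider the Koszul sequence
\[
0\to\OO_S(mC)\xrightarrow{(x_1,-x_0)}\OO_S((m+1)C)^{\oplus2}\xrightarrow{(x_0,x_1)}\II_\Gamma((m+2)C)\to0 .
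\]
Since $m+2\le r$ and $Z=0$, Lemma \ref{lem: sections} gives $H^0(\II_\Gamma((m+2)C))=V_{m+2}$. So the second map is onto on global sections, and the first is injective on $H^1$. Hence $H^1(mC)=0$, contradicting Lemma \ref{lem: dimensions}.
\end{proof}

\subsection{Exclusion of \texorpdfstring{$d=5$, $p_g=6$}{d=5, pg=6}}

\begin{prop}
Case \textup{(IV)} is impossible.
\end{prop}

\begin{proof}
For $j=0,1,2$ set $k_j=h^0(Z,jC+Z)$. By Lemma \ref{lem: sections}, the map $\zeta\colon H^0(jC)\to H^0(jC+Z)$ is bijective. So $k_j$ is the dimension of the kernel of $\zeta\colon H^1(jC)\to H^1(jC+Z)$. Since $Z=K-4C$, Corollary \ref{cor: zero} and Lemma \ref{lem: dimensions} give
\begin{equation}\label{eq: k}
k_0\le q,\qquad k_2=h^1(2C)=q+2 .
\end{equation}

The irreducible curve $D$ is not a component of $Z$, because $DC>ZC$. It does not contain the base point of $|C|$, because $b=0$. So a general $C'\in|C|$ misses the finite set $D\cap Z$. It therefore meets $Z$ in a single reduced point $z$ with $w(z)\ne0$, and we have exact sequences
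\[
0\to\OO_Z((j-1)C+Z)\to\OO_Z(jC+Z)\to\C_z\to0 .
\]
If $s\in H^0(Z,C+Z)$, then $sw\in H^0(Z,K+Z+C')$ vanishes at $z$ by Lemma \ref{lem: residue}, so $s(z)=0$. Thus $k_1=k_0$ and $k_2\le k_1+1=k_0+1$. This contradicts \eqref{eq: k}.
\end{proof}

\end{document}
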